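\documentclass[12pt]{article}

\title{A short proof of positive speed for high-degree mother groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{{\mathbf 1}}
\newcommand{\M}{\mathfrak M}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathsf A}
\newcommand{\energy}{\mathcal E}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lamp}{\operatorname{lamp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ang}[1]{\langle\hspace{-0.2em}\langle #1\rangle\hspace{-0.2em}\rangle}

\begin{document}
\maketitle

\begin{abstract}
Amir and Vir\'ag proved that bounded, generating random walks on the
mother group of degree $d$ over $m$ letters have positive speed when
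$d\ge 4$, or when $d=3$ and $m\ge 3$.

We give a short proof of their theorem. Resistances in the fractal mother
graphs are bounded by the pigeonhole principle and the Cauchy--Schwarz
inequality. Nontriviality of the Poisson boundary is then read off from
the last letter of a test word.
\end{abstract}

\section{Introduction}

\citet{Sidki00} sorted automaton groups by the growth of their activity.
Those whose activity is polynomial of degree $d$ all embed in the mother
groups $\M_{d,m}$, where $m\ge2$ is the number of letters. This is due to
\citet{BKN} for $d=0$ and to \citet{AAV} in general. The same two papers
construct random walks of zero speed for $d=0$ and $d=1$, respectively,
and deduce amenability.

In high degree no such walks exist. Let $X_n$ be the product of $n$
independent group elements with law $\mu$. The walk is {\bf bounded} if
$\mu$ has finite support, and {\bf generating} if that support generates
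the group. We assume neither that $\mu$ is symmetric nor that its support
generates the group as a semigroup. The {\bf speed} is
$\lim \mathbb E|X_n|/n$, where $|\cdot|$ is word length. The purpose of
this paper is to give a simpler proof of the following.

\begin{theorem}[\citealp{AV}]\label{t:main}
Let $d\ge4$ and $m\ge2$, or let $d=3$ and $m\ge3$. Then all bounded,
generating random walks on $\M_{d,m}$ have positive speed.
\end{theorem}

The proof is in Sections \ref{s:basic}--\ref{s:boundary}. The only result
it quotes is the classical entropy criterion, Fact \ref{f:entropy}.

The main step concerns the {\bf fractal mother graphs} $\G_n$. The
vertices of $\G_n$ are the words of length $n$ in the alphabet
$\A=\{0,\ldots,m-1\}$, read from left to right. For letters $b\ne c$, the
words $ubv$ and $ucv$ are adjacent if $u$ is empty, or if $u$ ends in a
nonzero letter and has at most $d+1$ nonzero letters in all. The
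{\bf energy} $\energy(f)$ of a real function $f$ on the vertices is the
sum of $(f(x)-f(x'))^2$ over the edges $\{x,x'\}$.

\begin{theorem}\label{t:res}
For $d,m$ as in Theorem \ref{t:main} there is a constant $K$ such that
$$
\max f-\min f\le K\,\energy(f)^{1/2}
$$
for every $n$ and every real function $f$ on the vertices of $\G_n$.
\end{theorem}

Equivalently, all resistances in $\G_n$ are at most $K^2$. Up to the
choice of generators, this is the resistance bound of \citet{AV}; our
description of the edges is that of \citet{AAV2}.

The only earlier proof we know of is the original one. It first finds the
order of the resistances in degree $0$ and compares resistances on
neighboring levels. It then superposes two families of averaged flows,
optimizes them in terms of the unknown resistances, and solves the
resulting nonlinear recursion by comparison with a differential equation.

We keep the geometry of that proof. Our lines and blocks are its
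horizontal and vertical subgraphs, and the logarithmic widths and the way
of keeping different levels disjoint also come from there. The steps just
listed, however, can all be dropped. Given $f$, we pick one line and one
block of small energy on each level. They intersect however they are
picked, so they form a chain along which $f$ changes little. The unknown
constant comes back with a factor $1/2$, and an induction finishes the
proof. Looking for one cheap route instead of a flow is the point of view
of extremal length, see \citet{Duffin}.

For the second step we follow \citet{Erschler04} and \citet{AV} in finding
a ``lamp'' which, by transience, changes only finitely often along the
walk. In \citet{AV} the lamp is a coset in a group of germs. Here it is a
single letter of a word, and no analysis of germs is needed.

The case $d=3$, $m=2$ was left open by \citet{AV}, and it is not settled
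here. Nor do we reprove their bounds on the growth of resistances outside
the range of Theorem \ref{t:main}. For degree $2$, recurrence of the
infinite graphs and amenability of the groups were shown by \citet{AAV2}.

\section{Automata and mother groups}\label{s:mother}

\paragraph{Basic definitions.}
Finite words in $\A$ form a rooted tree, in which the children of $w$ are
the words $wb$, $b\in\A$. Automorphisms of this tree act on the right, on
finite as well as infinite words. For $\sigma\in\Sym(m)$, the notation
$g=\ang{g_0,\ldots,g_{m-1}}\sigma$ means that
$(bw).g=(b.\sigma)(w.g_b)$ for all letters $b$ and words $w$.

The {\bf mother group} $\M=\M_{d,m}$ has the {\bf generators}
\begin{align*}
\alpha_{-1,\sigma}&=\ang{\id,\ldots,\id}\sigma, &
\alpha_{j,\sigma}&=\ang{\alpha_{j,\sigma},\alpha_{j-1,\sigma},\id,\ldots,\id},
 \quad 0\le j\le d,\\
\beta_{0,\rho}&=\ang{\beta_{0,\rho},\id,\ldots,\id}\rho, &
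\beta_{j,\rho}&=\ang{\beta_{j,\rho},\beta_{j-1,\rho},\id,\ldots,\id},
 \quad 1\le j\le d,
\end{align*}
where $\sigma,\rho\in\Sym(m)$ and $\rho$ fixes $0$. This set is closed
under inverses, and we use it to define word length.

In words, $\alpha_{j,\sigma}$ applies $\sigma$ to the letter directly
after the $(j+1)$st nonzero letter (to the first letter if $j=-1$), and
$\beta_{j,\rho}$ applies $\rho$ to the $(j+1)$st nonzero letter. Each does
so only if that letter exists and all letters before it are $0$ or $1$.
Two properties follow.
\begin{enumerate}
\item[(P1)] A generator changes at most one letter of a word, and at most
$d+1$ nonzero letters come before the changed one.
\item[(P2)] If a letter comes directly after a $0$, then no generator can
change it from zero to nonzero or from nonzero to zero.
\end{enumerate}
By (P1), $\M$ permutes the set $\Omega$ of infinite words with finitely
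many nonzero letters. This set contains the {\bf zero ray} $o=000\cdots$.
We regard the vertices of $\G_n$ as elements of $\Omega$ by appending
zeros.

\begin{lemma}\label{l:edges}
If $x,x'$ are adjacent in $\G_n$, then $x'=x.g$ for some $g\in\M$ with
$|g|\le 2d+3$.
\end{lemma}

\begin{proof}
Write $x=ubv$ and $x'=ucv$, where $u$ has $j\le d+1$ nonzero letters. A
suitable product $h=\beta_{0,\rho_0}\cdots\beta_{j-1,\rho_{j-1}}$ turns
these letters into $1$'s, one at a time, and leaves whatever follows $u$
unchanged. Take $g=h\,\alpha_{j-1,(bc)}\,h^{-1}$.
\end{proof}

\section{Lines and blocks in fractal mother graphs}\label{s:basic}

Fix a function $f$ on the vertices of $\G_n$. For a set $U$ of vertices,
let $\osc(U)=\max_Uf-\min_Uf$, and let $\energy(U)$ be the contribution to
$\energy(f)$ of the edges with both ends in $U$. The energies of disjoint
sets add up to at most $\energy(f)$.

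A {\bf block} of depth $j$ is a set of vertices of the form $\A^jv$, with
$v$ fixed. The subgraph it induces is a copy of $\G_j$.

A {\bf head} is a word that has exactly $d$ nonzero letters and ends in
one of them. There are at least $\binom{s-1}{d-1}$ heads of length $s$.
Let $[y]$ be the set of vertices that begin with $y$. No word begins with
two different heads, so the sets $[y]$ are disjoint as $y$ runs over the
heads of all lengths.

A {\bf line} of width $k$ is a set of vertices of the form $y\A^kv$, with
$y,v$ fixed and $y$ either a head or empty. The next bound appears in
\citet{AV}; the proof below is the familiar recursion for the Chinese
rings puzzle.

\begin{lemma}\label{l:line}
Any two vertices of a line $L$ of width $k$ are joined by a path in $L$
with at most $2^k-1$ edges. Hence $\osc(L)\le(2^k\energy(L))^{1/2}$.
\end{lemma}

\begin{proof}
For $k\le1$, distinct vertices of $L$ are adjacent. For $k\ge2$, use
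induction to bring the first $k-1$ free letters to $0\cdots01$. The word
$y0\cdots01$ has at most $d+1$ nonzero letters, so the last free letter
can now be set in one step. Then use induction again to set the first
$k-1$. This takes at most $2(2^{k-1}-1)+1$ steps. The second claim is the
Cauchy--Schwarz inequality along a shortest path in $L$.
\end{proof}

\section{Chain construction}\label{s:chain}

In this section we prove Theorem \ref{t:res}. On level $s$ we will choose
the best of about $s^{d-1}$ lines and the best of about $s^{3/2}$ blocks.

\begin{proof}[Proof of Theorem \ref{t:res}]
For $s\ge d$ let
$$
k_s=\lceil\tfrac32\log_m s\rceil,\qquad n_s=s+k_s+2,\qquad
q_s=2^{k_s+2}\Big/\binom{s-1}{d-1}.
$$
The sequence $n_s$ is strictly increasing. Our assumption on $d,m$ gives
$m^{d-2}\ge3>2^{3/2}$, that is, $\frac32\log_m2<d-2$. Since
$q_s=O(s^{\frac32\log_m2-(d-1)})$, the sum $Q=\sum_{s\ge d}q_s$ is finite.
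Since $m^{-k_s}\le s^{-3/2}$, we can fix $r\ge d$ with
$\sum_{s\ge r}m^{-k_s}\le1/16$. We prove the theorem with
$$
K=4\,\bigl(2^{n_r/2}+Q^{1/2}\bigr)
$$
by induction on $n$. The whole vertex set is a line of width $n$, so Lemma
\ref{l:line} covers the cases $n\le n_r$ and $\energy(f)=0$. Assume then
that $n>n_r$ and, by scaling, that $\energy(f)=1$. Let $t$ be the least
index with $n_t\ge n$, so that $r<t<n$.

Fix a vertex $x$. For $r\le s\le t$, let $D_s$ be the set of vertices that
agree with $x$ in all positions after $n_s$. These sets increase with $s$,
and $D_t$ contains every vertex.

\begin{description}
\item[Choice of lines, $r\le s\le t$.]
Let $e_s$ be the sum of $\energy([y])$ over the heads $y$ of length $s$,
and let $y_s$ be a head giving the smallest term. By disjointness,
$\sum_s e_s\le1$. The set $L_s=[y_s]\cap D_s$ is a line of width at most
$k_s+2$, and its energy is at most $e_s/\binom{s-1}{d-1}$. By Lemma
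\ref{l:line},
\begin{equation}\label{e:line}
\osc(L_s)\le(q_se_s)^{1/2}.
\end{equation}

\item[Choice of blocks, $r\le s<t$.]
Let $S_s\subset D_s$ be the set of vertices whose last disagreement with
$x$ is in position $n_s$. These sets are disjoint, so
$\sum_s\energy(S_s)\le1$. Each $S_s$ is the disjoint union of
$(m-1)m^{k_s}$ blocks of depth $s+1$. Let $B_s$ be one of these with the
least energy. As $s+1<n$, the inductive hypothesis gives
\begin{equation}\label{e:block}
\osc(B_s)\le K\bigl(m^{-k_s}\energy(S_s)\bigr)^{1/2}.
\end{equation}
\end{description}

The first $s+1$ letters are free in $B_s$, so this block has a vertex
beginning with $y_s$ and a vertex beginning with $y_{s+1}$. Since
$B_s\subset D_s\subset D_{s+1}$, it meets both $L_s$ and $L_{s+1}$. Thus
each set in the chain
$$
D_r,\ L_r,\ B_r,\ L_{r+1},\ B_{r+1},\ \ldots,\ B_{t-1},\ L_t=[y_t]
$$
meets the next one. The first set contains $x$ and is a line of width
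$n_r$. We add up the oscillations using \eqref{e:line} and
\eqref{e:block}, and apply the Cauchy--Schwarz inequality to each sum. For
every $z\in[y_t]$ we get
\begin{align*}
|f(x)-f(z)|
&\le 2^{n_r/2}+\sum_{s=r}^{t}(q_se_s)^{1/2}
   +K\sum_{s=r}^{t-1}\bigl(m^{-k_s}\energy(S_s)\bigr)^{1/2}\\
&\le 2^{n_r/2}+Q^{1/2}+\frac K4=\frac K2.
\end{align*}
The head $y_t$ does not depend on $x$, so the same $z$ serves for all $x$.
Hence $\max f-\min f\le K$.
\end{proof}

\section{From bounded resistance to positive speed}\label{s:boundary}

Let $d,m$ be as in Theorem \ref{t:main}, and let $X_n$ be a bounded,
generating random walk on $\M$ with step distribution $\mu$. We first show
that the induced walk on $\Omega$ is transient. This is a standard
comparison of energies, which for nonsymmetric walks goes back to
\citet{BLP}.

\begin{proposition}\label{p:transient}
For all $x,z\in\Omega$, almost surely $z.X_n=x$ for only finitely many
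$n$.
\end{proposition}

\begin{proof}
For a finitely supported function $f$ on $\Omega$, write
$\nabla_gf(w)=f(w.g)-f(w)$ and $Pf(w)=\sum_g\mu(g)f(w.g)$. Group elements
permute $\Omega$, so in $\ell^2(\Omega)$ we have
$$
\|\nabla_{gh}f\|\le\|\nabla_gf\|+\|\nabla_hf\|,\qquad
\|\nabla_{g^{-1}}f\|=\|\nabla_gf\|.
$$
Apply Theorem \ref{t:res} with $n$ so large that $\G_n$ contains the
support of $f$ and a point outside it. With Lemma \ref{l:edges}, this
gives
$$
\max f^2\le K^2\sum_{|g|\le2d+3}\|\nabla_gf\|^2
\le \frac C2\sum_g\mu(g)\|\nabla_gf\|^2=C\langle f,f-Pf\rangle
$$
for a constant $C$ independent of $f$. For the second inequality, write
each of the finitely many $g$ with $|g|\le 2d+3$ as a product of elements
of the support of $\mu$ and their inverses.

Now take $f=\sum_{j=0}^NP^j\one_x$, so that $f(z)$ is the expected number
of $j\le N$ with $z.X_j=x$. This function is finitely supported and
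nonnegative, and $f-Pf\le\one_x$. Therefore $\max f^2\le Cf(x)$, and so
$\max f\le C$. Let $N\to\infty$.
\end{proof}

Next we define the lamp. For $\ell\ge1$ consider the {\bf test word}
$$
w_\ell=(0^\ell1)^{d+1}\,0,
$$
made of $d+1$ runs of $\ell$ zeros, each followed by a $1$, and one more
letter at the end. Since $\M$ is countable and $\A$ is finite, a diagonal
argument gives a sequence $\ell\to\infty$ along which, for every
$g\in\M$, the last letter of $w_\ell.g$ is eventually constant. Call this
letter $\lamp(g)$. Let $\alpha=\alpha_{d,(01)}$.

\begin{lemma}\label{l:lamp}
For every $g\in\M$ the following hold.
\begin{enumerate}[(a)]
\item $\lamp(\alpha g)\ne\lamp(g)$.
\item If $o.g\ne o$, then $\lamp(ga)=\lamp(g)$ for every generator $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The words $w_\ell.\alpha$ and $w_\ell$ differ in their last letter and
nowhere else. The same is true of their images under the tree automorphism
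$g$.

(b) Let $\ell>|g|$, and apply $g$ to $w_\ell$ one generator at a time. By
(P2) and induction, after $i\le|g|$ steps the last $\ell-i$ letters of
each run are still zero, and the letter following each run is still
nonzero. Moreover, the first $\ell$ letters of $w_\ell.g$ are those of
$o.g$, and for large $\ell$ one of them is nonzero. Thus at least $d+2$
nonzero letters come before the last letter of $w_\ell.g$. By (P1), $a$
does not change that letter.
\end{proof}

Finally, we recall the entropy criterion. Here $H$ is Shannon entropy.

\begin{fact}[\citealp{Derriennic,KV}]\label{f:entropy}
Let $X_n$ be a random walk on a countable group, started at the identity,
with $H(X_1)<\infty$. If $H(X_n)/n\to0$, then the Poisson boundary is
trivial: every event about the path $(X_n)$ that is invariant under the
time shift has probability $0$ or $1$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{t:main}]
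Write each element of the support of $\mu$ as a product of generators. Let
$F$ be the finite set of points of $\Omega$ that are sent to $o$ by some
initial segment, possibly empty, of one of these products. If
$o.g\notin F$ and $\mu(h)>0$, then $\lamp(gh)=\lamp(g)$ by Lemma
\ref{l:lamp}(b). By Proposition \ref{p:transient}, for each $g\in\M$ the
sequence $o.gX_n$ almost surely visits $F$ only finitely often. So the
limit
$$
\Lambda_g=\lim_{n\to\infty}\lamp(gX_n)
$$
exists almost surely. Lemma \ref{l:lamp}(a) shows that
$\Lambda_\alpha\ne\Lambda_{\id}$ almost surely.

Suppose that the speed is zero. The length $|X_n|$ takes $O(n)$ values,
and spheres in $\M$ grow at most exponentially, so
$H(X_n)=O(\log n+\mathbb E|X_n|)=o(n)$. By Fact \ref{f:entropy}, each
$\Lambda_g$ is almost surely equal to a constant $c(g)$. If $\mu(h)>0$,
then conditioning on $X_1=h$ gives $c(g)=c(gh)$ for all $g$. Since the
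support of $\mu$ generates $\M$, the function $c$ is constant. This
contradicts $c(\alpha)\ne c(\id)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amir, Angel and Vir\'ag(2013)]{AAV}
G.~Amir, O.~Angel and B.~Vir\'ag (2013).
Amenability of linear-activity automaton groups.
{\em J. Eur. Math. Soc.} {\bf 15}, 705--730.

\bibitem[Amir, Angel and Vir\'ag(2025)]{AAV2}
G.~Amir, O.~Angel and B.~Vir\'ag (2025).
Amenability of quadratic automaton groups.
{\em Groups Geom. Dyn.} {\bf 19}, 169--185.

\bibitem[Amir and Vir\'ag(2014)]{AV}
G.~Amir and B.~Vir\'ag (2014).
Positive speed for high-degree automaton groups.
{\em Groups Geom. Dyn.} {\bf 8}, 23--38. arXiv:1102.4979.

\bibitem[Baldi, Lohou\'e and Peyri\`ere(1977)]{BLP}
P.~Baldi, N.~Lohou\'e and J.~Peyri\`ere (1977).
Sur la classification des groupes r\'ecurrents.
{\em C. R. Acad. Sci. Paris S\'er. A-B} {\bf 285}, A1103--A1104.

\bibitem[Bartholdi, Kaimanovich and Nekrashevych(2010)]{BKN}
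L.~Bartholdi, V.~A. Kaimanovich and V.~Nekrashevych (2010).
On amenability of automata groups.
{\em Duke Math. J.} {\bf 154}, 575--598.

\bibitem[Derriennic(1980)]{Derriennic}
Y.~Derriennic (1980).
Quelques applications du th\'eor\`eme ergodique sous-additif.
{\em Ast\'erisque} {\bf 74}, 183--201.

\bibitem[Duffin(1962)]{Duffin}
R.~J. Duffin (1962).
The extremal length of a network.
{\em J. Math. Anal. Appl.} {\bf 5}, 200--215.

\bibitem[Erschler(2004)]{Erschler04}
A.~Erschler (2004).
Boundary behavior for groups of subexponential growth.
{\em Ann. of Math.} {\bf 160}, 1183--1210.

\bibitem[Kaimanovich and Vershik(1983)]{KV}
V.~A. Kaimanovich and A.~M. Vershik (1983).
Random walks on discrete groups: boundary and entropy.
{\em Ann. Probab.} {\bf 11}, 457--490.

\bibitem[Sidki(2000)]{Sidki00}
S.~Sidki (2000).
Automorphisms of one-rooted trees: growth, circuit structure, and
acyclicity. {\em J. Math. Sci. (New York)} {\bf 100}, 1925--1943.

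\end{thebibliography}

\end{document}
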